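\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\title{On the second diagonal of the Vassiliev spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\kk{\Bbbk}
\newcommand\A{{\mathcal A}}
\newcommand\hA{\widehat{\mathcal A}}
\newcommand\cS{{\mathcal S}}
\newcommand\cN{{\mathcal N}}
\newcommand\grt{{\mathfrak{grt}}_1}
\newcommand\Sol{\mathop{\rm Sol}\nolimits}
\newcommand\Hom{\mathop{\rm Hom}\nolimits}
\newcommand\ad{\mathop{\rm ad}\nolimits}
\def\nbox{\quad$\Box$}
\newcommand\pf[1]{\noindent{\bf #1:}}

\begin{document}
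\maketitle \sloppy

\begin{abstract}
Tourtchine proved that the upper diagonal of the first term of the Vassiliev spectral sequence for long knots in $\R^d$ is trivial. In this paper we study the next diagonal over the integers. For odd $d$ we compute it completely. The group of complexity $i$ is $\Z$ for $i=2,3,6$. In every other complexity it is an elementary abelian 2-group of explicit rank, with one extra summand $\Z_p$ when $i=6p^k$ for an odd prime $p$. For even $d$ we compute the groups up to odd torsion, and we show that every prime occurs in their torsion. The proofs identify the diagonal, with arbitrary coefficients, with the primitive solutions of the linearized pentagon equation. The torsion comes from power operations on these solutions.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Spaces of long knots. The upper diagonal}
Let $Emb_d$ be the space of long knots in $\R^d$, $d\ge3$. Vassiliev~\cite{V} constructed a spectral sequence which for $d\ge4$ converges to $H^*(Emb_d,\Z)$. Its first term is the homology of the complex $CT_*D$ of $T_*$-diagrams, or of its quasi-isomorphic subcomplex $CT_0D$, see~\cite{T1}. These complexes depend only on the parity of $d$. They are bigraded by the complexity $i$ and by the number $j$ of points on the line. We write $H_{i,j}$ for their integral homology. Thus $H_{i,j}=E_1^{-i,di-j}$, and this group has cohomological degree $i(d-1)-j$.

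For $i\ge1$ the complex $CT_0D$ lies in the angle $i+1\le j\le2i$. The side $j=2i$ corresponds to chord diagrams. The other side is the upper diagonal, and Tourtchine's theorem \cite[Theorem~10.1]{T1} says that its homology is trivial. Hence
\begin{equation}\label{van}
H_{i,j}=0\qquad\text{for } i\ge1,\ j\le i+1.
\end{equation}
Our subject is the {\it second diagonal}
$$
V_i:=H_{i,i+2}.
$$
We write $V_i^{odd}$ or $V_i^{even}$ according to the parity of $d$. As in~\cite{T1}, $\Z_n$ means $\Z/n\Z$.

\subsection{Main results}
Define integers $l_i$, $r_i$ by
$$
\prod_{i\ge1}(1-s^i)^{l_i}=1-s^2-s^3,\qquad r_i=l_i+l_{i/2}+l_{i/4}+\dots,
$$
where a term with fractional index is zero. So $l_i$ is the dimension in weight $i$ of the free Lie algebra on two generators of weights 2 and 3. The number $r_i$ is the same dimension for the free restricted Lie algebra over $\Z_2$. Both sequences grow exponentially.

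\begin{theorem}\label{todd}
For all $i\ge1$,
$$
V_i^{odd}\simeq
\begin{cases}
\Z,&i=2,\,3,\,6;\\
\Z_2^{r_i}\oplus\Z_p,&i=6p^k,\ \text{$p$ an odd prime},\ k\ge1;\\
\Z_2^{r_i},&\text{otherwise.}\quad\Box
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{teven}
For all $i\ge1$,
$$
V_i^{even}\simeq\Z^{l_i}\oplus\Z_2^{r_i-l_i}\oplus O_i,
$$
where $O_i$ is a finite group of odd order. For any odd prime $p$,
\begin{equation}\label{low}
\dim(O_i\otimes\Z_p)\ge\sum_{k\ge1,\ i/p^k\ge3}l_{i/p^k}.
\end{equation}
Moreover $O_{p-1}\otimes\Z_p\ne0$ for every prime $p\ge5$. \nbox
\end{theorem}

Since $r_i>0$ for $i\ge2$, the line $j=i+2$ is the exact upper edge of the integral first term, in every complexity $i\ge2$ and for both parities. For odd $d$ this cannot be seen over $\Q$. If $d\ge i+2\ge4$, then $V_i$ is the actual cohomology group $H^{i(d-2)-2}(Emb_d,\Z)$, see Corollary~\ref{cemb}.

The answer is complete for odd $d$. For even $d$ we do not determine the odd torsion $O_i$; we prove only the stated lower bounds for it.

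\subsection{Earlier work}
The groups $V_i$ for $i\le5$ were found by computer in \cite[Appendix~B]{T1}. To our knowledge, their torsion has not been determined beyond such calculations.

Over $\Q$ the first term can be expressed through the infinitesimal braid Lie algebras~\cite{LT}. On the second diagonal, for even $d$, this leads to Drinfeld's Lie algebra $\grt$~\cite{D}. Brown~\cite{B} proved that $\grt$ contains a free Lie algebra with one generator in each weight $3,5,7,\dots$. The Deligne--Drinfeld conjecture, that it contains nothing more, was proved by OpenAI~\cite{O} by reduction modulo~2. Willwacher~\cite{W} and Enriquez and Schneps~\cite{ES} simplified that proof and determined the {\it Lie} solutions of the pentagon equation over $\Z_2$; see also~\cite{Ma} for a pro-2 point of view. Naef and Willwacher~\cite{NW} showed that the odd analogue of $\grt$ over $\Q$ is two-dimensional, with weights 3 and 6. These results account for the ranks in our theorems. What is new here is the torsion.

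Our upper bound follows the method of these papers. The coordinates $A,B,C$ and the leading term in $B$ come from~\cite{O}. Lemma~\ref{lrec} is a version of the reconstruction arguments of \cite{W,ES,NW}, and the substitution $C\mapsto C+2D$ is used over $\Q$ in~\cite{NW}. We add three things. The first is a comparison of $V_i$ with the pentagon equation that holds over $\Z$; it shows that one must allow all primitive solutions, and not only Lie ones. The second is an upper bound for such solutions over any ring, derived from the pentagon equation alone. The third is a construction of solutions by power operations, which attains this bound.

\subsection{Plan of the paper}
In Part~\ref{P1} we identify $\Hom(V_i,\kk)$ with a module of solutions of the pentagon equation. In Part~\ref{P2} we bound this module from above and construct elements in it. In Part~\ref{P3} we prove Theorems~\ref{todd} and~\ref{teven}, and apply them to knot spaces and to the complex $CTD$. The Appendix lists the groups of small complexity.

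\part{From $T_*$-diagrams to the pentagon equation}\label{P1}
In Section~\ref{s1} we state the comparison theorem, and in Section~\ref{s2} we prove it. The parity of $d$ is arbitrary in this part.

\section{Horizontal chord diagrams. Pentagon equation}\label{s1}
Let $\A_n$ be the ring with generators $t_{ab}=(-1)^dt_{ba}$, $1\le a\ne b\le n$, and relations
\begin{equation}\label{rel}
[t_{ab},t_{ce}]=0,\qquad [t_{ab},t_{ac}+t_{bc}]=0
\end{equation}
for distinct indices. The generators have weight 1 and the parity of $d$. Brackets, derivations and tensor products obey the sign rule, and ``commute'' is understood in the graded sense. We make $\A_n$, and all free algebras below, into Hopf algebras by declaring the generators primitive.

For disjoint sets $I,J$ put $t_{IJ}=\sum_{a\in I,\,b\in J}t_{ab}$. Three disjoint sets $I,J,K\subset\{1,\dots,n\}$ define a homomorphism $\A_3\to\A_n$, $g\mapsto g^{I,J,K}$, which replaces the indices $1,2,3$ by $I,J,K$. We use the same notation for $\A_2$. Put
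$$
x=t_{12},\qquad y=t_{32}.
$$
For a polynomial $\psi(x,y)$ we thus have $\psi^{I,J,K}=\psi(t_{IJ},t_{KJ})$.

\begin{definition}
{\rm Let $\kk$ be a commutative ring. A {\it solution} over $\kk$ is a primitive element $\psi$ of the free algebra $\kk\langle x,y\rangle$ such that $\psi(x,0)=\psi(0,y)=0$ and
\begin{equation}\label{pent}
\psi^{2,3,4}-\psi^{12,3,4}+\psi^{1,23,4}-\psi^{1,2,34}+\psi^{1,2,3}=0
\end{equation}
in $\A_4\otimes\kk$. We denote by $\Sol_i(\kk)$ the module of solutions of weight $i$.} \nbox
\end{definition}

\begin{theorem}\label{tcomp}
For $i\ge1$ there is an isomorphism $\Hom(V_i,\kk)\simeq\Sol_i(\kk)$, natural in $\kk$. \nbox
\end{theorem}

We will often use that primitive polynomials are additive. Namely, if $\psi$ is primitive and every $u_k$ commutes with every $w_l$, then
\begin{equation}\label{add}
\psi(u_1+w_1,\dots,u_m+w_m)=\psi(u_1,\dots,u_m)+\psi(w_1,\dots,w_m).
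\end{equation}
This is the image of the identity $\Delta\psi=\psi\otimes1+1\otimes\psi$.

\section{Proof of Theorem~\ref{tcomp}}\label{s2}

\subsection{Koszul duality}
Let $R_n$ be the graded commutative ring generated by edges $\alpha_{ab}=(-1)^d\alpha_{ba}$, $1\le a\ne b\le n$, and asterisks $\alpha_{aa}$, $1\le a\le n$. All generators have degree $d-1$ and weight 1. Their squares vanish, and for distinct $a,b,c$ one has
$$
\alpha_{ab}\alpha_{bc}+\alpha_{bc}\alpha_{ca}+\alpha_{ca}\alpha_{ab}=0.
$$
These rings form a simplicial ring $R$. An inner face glues two neighboring points $k,k+1$, so that $\alpha_{k,k+1}$ becomes the asterisk $\alpha_{kk}$. The two outer faces kill the generators that involve the first, respectively the last, point. A degeneracy inserts an unused point. Up to the overall sign of the differential, $CT_*D$ is the normalized complex of $R$, the weight being the complexity \cite[Proposition~0.1 and Section~1]{T1}.

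The quadratic dual of $R_n$ is
$$
\hA_n=\A_n\otimes\Z[t_{11}]\otimes\dots\otimes\Z[t_{nn}],
$$
with $t_{ab}$ dual to $\alpha_{ab}$. The rings $\hA_n$ form a cosimplicial Hopf algebra $\hA$. Its five cofaces take $\psi(x,y)\in\hA_3$ to the five terms of~\eqref{pent}.

The ring $R_n$ has a $\Z$-basis formed by the products of distinct asterisks with the monomials $\alpha_{a_1b_1}\cdots\alpha_{a_kb_k}$, where $a_s<b_s$ and $b_1<\dots<b_k$, see~\cite{C}. This is a Poincar\'e--Birkhoff--Witt basis. By Priddy's theorem~\cite{P}, $R_n$ is therefore Koszul over every field: the weight $i$ part of its bar complex has homology only in length $i$. That complex consists of finitely generated free groups. So $\hA_n$ is a free abelian group, and we have an exact sequence of simplicial groups
\begin{equation}\label{bar}
0\to\hA_{(i)}^{\,*}\to(\bar R^{\otimes i})_{(i)}\to\dots\to(\bar R^{\otimes2})_{(i)}\to\bar R_{(i)}\to0.
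\end{equation}
Here a bar denotes the part of positive weight, and $(i)$ the part of weight $i$.

By~\eqref{van} and the Eilenberg--Zilber and K\"unneth theorems, $(\bar R^{\otimes k})_{(i)}$ has no homology in degrees less than $i+2k$. Cut \eqref{bar} into short exact sequences. The $i-1$ connecting homomorphisms then give
\begin{equation}\label{shift}
V_i=H_{i+2}(\bar R_{(i)})\simeq H_3(\hA_{(i)}^{\,*}).
\end{equation}

Koszulness also shows that $\A_n$ has Hilbert series $\prod_{k<n}(1-ks)^{-1}$. This gives the following standard decompositions.

\begin{lemma}\label{ldec}
The maps
\begin{align*}
\Z\langle x,y\rangle\otimes\Z[t_{13}]&\to\A_3,& w\otimes g&\mapsto wg,\\
\Z\langle t_{13},t_{23},t_{43}\rangle\otimes\A_3&\to\A_4,& w\otimes g&\mapsto w\,g^{1,2,34}
\end{align*}
are bijective. \nbox
\end{lemma}

\pf{Proof} In each case the two factors generate the target. By~\eqref{rel} the image of the first factor is stable under the bracket with any generator. So the map is onto. Its source and target are free of the same rank in every weight. \nbox

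\subsection{Removing the terms of degree at most two}
Let $\pi\colon\hA_n\to\cS_n=\bigotimes_{a\le b}\Z[t_{ab}]$ be the quotient in which distinct generators commute. It is a map of cosimplicial Hopf algebras.

\begin{lemma}\label{lS}
The cosimplicial group $\cS_{(q)}$ is acyclic for $q>0$. \nbox
\end{lemma}

\pf{Proof} Let $W$ be the simplex $\Delta^2$ with the edges $01$ and $12$ collapsed to the base point. The other $n$-simplices of $W$ are the sequences $0^a1^{b-a}2^{n+1-b}$ with $1\le a\le b\le n$. Thus $\cS$ is the value on $W$ of the contravariant functor $M\mapsto\bigotimes_{\xi\in M\setminus *}\Z[t_\xi]$ on finite pointed sets. Here a map sends a generator to the sum of the generators in its preimage.

The inequality $\min(k,1)\le k$ on the vertices of $\Delta^2$ gives a simplicial homotopy from the constant map of $W$ to the identity. Functors preserve such homotopies. \nbox

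\medskip
Put $\rho=(id\otimes\pi)\Delta\colon\hA\to\hA\otimes\cS$ and $\cN=\{g:\rho g=g\otimes1\}$. Since $\hA$ is cocommutative, $\cN$ is a cosimplicial Hopf subalgebra.

Let $F_q$ consist of those $g$ for which the second factor of $\rho g$ has weight at most $q$. So $F_0=\cN$. By coassociativity, the component of $\rho$ with second factor of weight $q$ embeds $F_q/F_{q-1}$ in $\cN\otimes\cS_{(q)}$. This embedding is onto: for $h\in\cN$ and $g\in\hA_{(q)}$ it takes $hg$ to $h\otimes\pi g$. For $q>0$ these quotients are free, and they are acyclic by Lemma~\ref{lS}. It follows that $\cN\to\hA$ is a quasi-isomorphism. It also follows that $\cN\otimes\kk$ is defined in $\hA\otimes\kk$ by the same equation $\rho g=g\otimes1$.

For $n\le2$ the map $\pi$ is bijective, so $\bar\cN_n=0$. By~\eqref{shift}, $V_i$ is then the cokernel of $\cN_{4,(i)}^*\to\cN_{3,(i)}^*$. Consequently $\Hom(V_i,\kk)$ is the module of 3-cocycles of $\cN_{(i)}\otimes\kk$.

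It remains to see that these cocycles are the solutions. Let $\psi$ be such a cocycle. Its reduced coproduct is a 3-cocycle of $\bar\cN\otimes\bar\cN\otimes\kk$. This cosimplicial module vanishes in degree 2, and by the Eilenberg--Zilber theorem it has no cohomology below degree 6. So $\psi$ is primitive.

By Lemma~\ref{ldec} we can write $\psi=\sum_\mu w_\mu(x,y)\mu$, where $\mu$ runs over the monomials in $t_{13},t_{11},t_{22},t_{33}$. Put $x=y=0$ in the second factor of $\rho\psi$. The terms of highest weight in that factor are $\sum w_\mu\otimes\mu$, the sum being over the $\mu$ of maximal weight. Hence only $\mu=1$ occurs, and $\psi\in\kk\langle x,y\rangle$.

Finally, for a primitive $\psi\in\kk\langle x,y\rangle$ we have by~\eqref{add}
$$
\rho\psi=\psi\otimes1+1\otimes\bigl(\psi(x,0)+\psi(0,y)\bigr).
$$
So $\psi$ lies in $\cN_3\otimes\kk$ exactly when $\psi(x,0)=\psi(0,y)=0$. The cocycle condition is~\eqref{pent}. Theorem~\ref{tcomp} is proved. \nbox

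\part{Solutions of the pentagon equation}\label{P2}
In Sections~\ref{s3} and~\ref{s4} the generators are odd and $\kk$ is any commutative ring. This includes even $d$ over $\Z_2$, where signs play no role. We show there that a solution has a non-zero leading term in a free algebra on two letters. In Section~\ref{s5} we construct solutions.

\section{Leading term of a solution}\label{s3}

\begin{lemma}\label{lfree}
Let $F=\kk\langle e,w_1,\dots,w_n\rangle$, where $e$ is odd of weight 1 and the $w_k$ have positive weights. Then the elements $e^2$, $w_k$, $[e,w_k]$ are primitive and freely generate a subalgebra $F'$. It contains all primitive elements of $F$ of weight at least 2. \nbox
\end{lemma}

\pf{Proof} Since $[e,[e,w]]=[e^2,w]$, the subalgebra $F'$ is stable under $\ad e$. Hence $F=F'+F'e$. Let $N(s)$ be the generating function of the $w_k$. The identity $(1+s)(1-s-N)=1-s^2-N-sN$ shows, by comparison of ranks, that $F'$ is free and that the sum is direct.

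Let $\psi=g+he$ with $g,h\in F'$. Project the second factor of $\Delta\psi$ to $\kk[e]/(e^2)$. The result is $\psi\otimes1+h\otimes e$. If $\psi$ is primitive of weight at least 2, this forces $h=0$. \nbox

\medskip
Put
$$
A=x^2,\quad B=y,\quad C=[x,y],\quad D=y^2,\quad P=[x,C]=[A,B],\quad Q=[y,C].
$$
Apply the lemma first with $e=x$ and then with $e=B$. We find that every solution lies in the free subalgebras
$$
\kk\langle A,C,D,P,Q\rangle\subset\kk\langle A,B,C\rangle.
$$
The words {\it $A$-degree} and {\it $B$-degree} will always refer to the larger algebra. The five generators of the smaller one are homogeneous for both degrees.

Let $\psi\in\Sol_i(\kk)$ be non-zero. Let $m$ be the lowest $B$-degree that occurs in $\psi$, and let $\phi(A,B,C)$ be the component of $\psi$ of that degree. We call
$$
f=\phi(0,B,C)
$$
the {\it leading term} of $\psi$. Both $\phi$ and $f$ are primitive, and $\phi(A,0,0)=\phi(0,B,0)=0$.

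\begin{lemma}\label{lrec}
The leading term $f$ is non-zero, and $\phi$ has $A$-degree at most $m$. \nbox
\end{lemma}

\pf{Proof} In $\A_4$ put
$$
e=t_{13},\quad u=t_{23},\quad b=t_{43},\quad X=t_{12},\quad Y=t_{32}+t_{42},
$$
and $a=e^2$, $v=[e,u]$, $c=[e,b]$. Consider the quotient of $\A_4\otimes\kk$ by the left ideal generated by the elements $g^{1,2,34}$ of positive weight. By Lemma~\ref{ldec} this module is $\kk\langle e,u,b\rangle$. The elements $e,u,b$ act on it by left multiplication. By~\eqref{rel}, $X$ and $Y$ act by the derivations
$$
Xe=v,\quad Xu=-v,\quad Xb=0;\qquad Ye=-v,\quad Yu=-2u^2-[b,u],\quad Yb=0.
$$

Grade the free subalgebra $F'=\kk\langle a,b,c,u,v\rangle$ by the number of letters $b$ and $u$. The first two rows of the table below show that $X$ and $Y$ preserve $F'$, and that $Y$ has degree $1$. They also show that $X=X_-+X_+$ with $X_\pm$ of degree $\pm1$. Here $X_-u=-v$ and $X_-$ kills the other generators, so $X_-^2=0$. The last two rows follow from the first two.
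$$
\begin{array}{c|ccccc}
&a&b&c&u&v\\ \hline
X&-[a,u]&0&[v,b]&-v&[a+v,u]\\
Y&[a,u]&0&-[v,b]&-2u^2-[b,u]&[v,b]+[v+c,u]\\
{}[X_-,X_+]&[a,v]&0&0&-[a+v,u]&-[a,v]\\
{}[X_-,Y]&-[a,v]&0&0&[v-c,u]&[v,c]
\end{array}
$$
These last two rows are the parts of degree 0 of $X^2$ and $[X,Y]$; the remaining parts have degree 2.

The derivations in the last three rows preserve the ideal $(a,u)$. On the quotient $G=\kk\langle v,b,c\rangle$ the derivation $[X_-,X_+]$ is zero, while $Y$ and $[X_-,Y]$ induce derivations $\beta$ and $\eta$:
$$
\beta v=[v,b],\quad\beta b=0,\quad\beta c=-[v,b];\qquad \eta v=[v,c],\quad\eta b=\eta c=0.
$$

The five terms of~\eqref{pent} are obtained from $\psi$ by the following substitutions.
$$
\begin{array}{l|l|l}
\text{term}&(A,B,C)&\text{induced on }G\\ \hline
\psi^{2,3,4}&(u^2,\ b,\ [u,b])&(0,b,0)\\
\psi^{12,3,4}&(a+v+u^2,\ b,\ c+[u,b])&(v,b,c)\\
\psi^{1,23,4}&(X^2+v+a,\ Y+u+b,\ [X,Y]+c-v)&(v,\ \beta+b,\ \eta+c-v)\\
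\psi^{1,2,34}&(X^2,\ Y,\ [X,Y])&(0,\beta,\eta)\\
\psi^{1,2,3}&(X^2,\ -u,\ v)&(0,0,v)
\end{array}
$$
In each row the operators substituted for $A$ and $C$ do not lower the degree, and the one substituted for $B$ raises it by one. The last column gives the operators induced on $G$ by their parts of degrees $0,1,0$. Apply \eqref{pent} to $1\in F'$, take the component of degree $m$, and pass to $G$. The first and the fourth terms give zero, and we get
$$
\phi(v,b,c)=\phi(v,\beta+b,\eta+c-v)\,1+\phi(0,0,v).
$$
Left multiplication by $v$ commutes with $\beta+b$ and with $\eta+c$. By~\eqref{add} the right-hand side is $\phi(0,\beta+b,\eta+c)1+\phi(v,0,0)$, and the last summand vanishes. So
\begin{equation}\label{rec}
\phi(v,b,c)=\phi(0,\beta+b,\eta+c)\,1.
\end{equation}
Thus $f=0$ would imply $\phi=0$. Moreover $\eta+c$ preserves the number of letters $v$, and $\beta+b$ raises it by at most one. The latter operator occurs $m$ times in every monomial, which proves the second assertion. \nbox

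\section{Symmetry of a solution. Upper bound}\label{s4}

\begin{proposition}\label{pup}
Let $i\ge3$, and let $\psi$, $m$, $f$ be as above. Then $f$ is a non-zero primitive element of $\kk\langle C,Q\rangle$ of degree $m$ in $Q$. If $i\ne3m$, then $2f=0$. \nbox
\end{proposition}

Write $\psi=\Psi(A,C,D,P,Q)$. The substitution $y=-x$ kills $P$ and $Q$. So $\psi(x,-x)=\kappa A^{i/2}$ for some $\kappa\in\kk$, where $\kappa=0$ if $i$ is odd. The proof of the proposition uses the following lemma. It is an odd counterpart of Furusho's observation~\cite{F} that the pentagon equation implies antisymmetry.

\begin{lemma}\label{lsym}
$\Psi(A,C,D,P,Q)+\Psi(D,-C-2D,-A,Q,P)=\kappa D^{i/2}$. \nbox
\end{lemma}

\pf{Proof of Lemma~\ref{lsym}} Put $t=t_{13}\in\A_3$. The relations~\eqref{rel} and the Jacobi identity give
\begin{equation}\label{t3}
[t,x]=C,\qquad[t,y]=-C,\qquad[t,C]=P-Q.
\end{equation}
It follows that $Z=A+C+D+t^2$ is central.

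There is a homomorphism $\A_4\to\A_3$ which fixes $t_{12},t_{13},t_{23}$ and sends $t_{4c}$ to $-t_{ac}-t_{bc}$ for $\{a,b,c\}=\{1,2,3\}$. Indeed, every relation that involves the index 4 goes to some $\pm[t_{ab},t_{ac}+t_{bc}]$. This homomorphism takes \eqref{pent} to
$$
\psi(x,y)+\psi(-y,y-t)=\psi(t-y,y-t)-\psi(x+t,-x-t)+\psi(x,-x).
$$
We have $(t-y)^2=Z-A$ and $(x+t)^2=Z-D$. The polynomial $\kappa A^{i/2}$ is primitive, so by~\eqref{add} the right-hand side is
$$
\kappa(Z-A)^{i/2}-\kappa(Z-D)^{i/2}+\kappa A^{i/2}=\kappa D^{i/2}.
$$
By~\eqref{t3}, the substitution $(x,y)\mapsto(-y,y-t)$ takes $(A,C,D,P,Q)$ to
$$
(D,\ -C-2D,\ Z-A,\ Q,\ P).
$$
We may omit $Z$ by~\eqref{add}, since $\Psi(0,0,D,0,0)=\psi(0,y)=0$. The resulting identity holds in the free algebra by Lemma~\ref{ldec}. \nbox

\medskip
\pf{Proof of Proposition~\ref{pup}} Put
$$
g(A,C,P)=\Psi(A,C,0,P,0),\qquad h(C,D,Q)=\Psi(0,C,D,0,Q).
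$$
Then $f$ is the part of $h$ of $B$-degree $m$. Setting first $D=Q=0$, and then $A=P=0$, in Lemma~\ref{lsym}, we obtain
\begin{gather}
g(A,C,P)=-h(-C,-A,P),\label{g1}\\
h(C,D,Q)+g(D,-C-2D,Q)=\kappa D^{i/2}.\label{g2}
\end{gather}
Every monomial of $g$ has at least $m$ letters $P$, by the definition of $m$. By~\eqref{g1} every monomial of $h$ has at least $m$ letters $Q$. Let $g_m$ and $h_m$ be the parts with exactly $m$ such letters.

The monomials of $g_m$ belong to $\phi$, and their letters $P$ already contribute $m$ to the $A$-degree. By Lemma~\ref{lrec}, $g_m$ does not contain the letter $A$. By~\eqref{g1}, $h_m$ does not contain $D$. Hence $f=h_m$ is a polynomial $f(C,Q)$, and $g_m=-f(-C,P)$.

Now \eqref{g2} shows that $f(C,Q)-f(C+2D,Q)$ is either zero or $\kappa D^{i/2}$. Since $i\ge3$, it has no terms linear in $D$. If $i\ne3m$, every word of $f$ contains a letter $C$. Replace one such letter by $D$. The coefficient of the new word in $f(C+2D,Q)$ is twice the coefficient of the old word in $f$. So $2f=0$. \nbox

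\section{Operations on solutions}\label{s5}
In this section the parity is arbitrary unless it is specified.

\subsection{Brackets and powers}
For a homogeneous $\psi\in\kk\langle x,y\rangle$ let $\delta_\psi$ be the derivation with
$$
\delta_\psi x=-[\psi,x],\qquad\delta_\psi y=0.
$$
We identify an element with the operator of left multiplication by it. The {\it Ihara bracket} $\{\psi,\chi\}$ and the {\it powers} $\psi^{\{n\}}$ are defined by
\begin{equation}\label{ops}
\begin{split}
[\delta_\psi+\psi,\ \delta_\chi+\chi]&=[\delta_\psi,\delta_\chi]+\{\psi,\chi\},\\
(\delta_\psi+\psi)^n&=\delta_\psi^n+\psi^{\{n\}}.
\end{split}
\end{equation}
The powers are defined in two cases:

1) $n=2$ and $\psi$ is odd;

2) $n=p$ is prime, $\kk=\Z_p$, and either $\psi$ is even or $p=2$.

\noindent In both cases $(\delta+\psi)^n-\delta^n-\psi^n$ is a universal combination of iterated brackets of $\delta$ and $\psi$. For $n=2$ it is $[\delta,\psi]$, and for $n=p$ this is Jacobson's formula \cite[Chapter~V]{J}. Hence
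\begin{equation}\label{jac}
\psi^{\{n\}}=\psi^n+(\text{a polynomial in $\delta_\psi$ and $\ad\psi$})(\delta_\psi\psi).
\end{equation}

Consider the five bracketings $T$ of the word $1234$. We denote a subbracket by the set of its letters. The bracketings are joined by five moves $I(JK)\to(IJ)K$, which form a pentagon.

\begin{definition}
{\rm A homogeneous solution $\psi$ is {\it stable} if there are linear operators $E_T$ on $\A_4\otimes\kk$, of the parity of $\psi$, such that

(a) $E_{T'}-E_T=\psi^{I,J,K}$ for every move $I(JK)\to(IJ)K$ from $T$ to $T'$;

(b) $E_T$ commutes with $t_{IJ}$ whenever $T$ contains the bracket $(IJ)$.} \nbox
\end{definition}

\begin{proposition}\label{pops}
Ihara brackets and powers of stable solutions are stable solutions. \nbox
\end{proposition}

\pf{Proof} The derivation $\delta_\psi$ preserves primitive elements, and its image lies in the ideal generated by $\psi$. So the new elements are primitive, and they vanish for $x=0$ and for $y=0$.

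Let $E_T$ and $E'_T$ be the operators of $\psi$ and $\chi$. Fix a move from $T$ to $T'$. By (a) and (b), $E_T$ commutes with $y^{I,J,K}$, and $E_T+\psi^{I,J,K}$ commutes with $x^{I,J,K}$. Hence $[E_T,g^{I,J,K}]=(\delta_\psi g)^{I,J,K}$ for all $g\in\kk\langle x,y\rangle$. The universal formulas that give~\eqref{ops} therefore also give
$$
[E_{T'},E'_{T'}]-[E_T,E'_T]=\{\psi,\chi\}^{I,J,K},\qquad E_{T'}^n-E_T^n=(\psi^{\{n\}})^{I,J,K}.
$$
So the operators $[E_T,E'_T]$ and $E_T^n$ satisfy (a), and they clearly satisfy (b). The sum of the equations (a) around the pentagon is~\eqref{pent}. \nbox

\subsection{Examples of stable solutions}
The next lemma is the usual argument by which $\grt$ acts on chord diagrams, {\it cf.}~\cite{D,BN}. We give it in a form valid over any ring.

\begin{lemma}\label{lstab}
Let $\psi\in\Sol_i(\kk)$. Suppose there is $\varrho\in\A_2\otimes\kk$ of weight $i$ such that $[\varrho,t_{12}]=0$, $\varrho^{1,2}+\varrho^{2,1}=0$, and
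\begin{gather}
\psi^{1,2,3}-\psi^{1,3,2}+\psi^{3,1,2}=\varrho^{1,3}+\varrho^{2,3}-\varrho^{12,3},\label{hex}\\
[\psi^{1,2,3},t_{23}]+[\psi^{2,1,3}+\varrho^{2,1},t_{13}]=0.\label{spec}
\end{gather}
Then $\psi$ is stable. \nbox
\end{lemma}

\pf{Proof} Consider the bracketings $T$ of all permutations of $1234$. Label a move $I(JK)\to(IJ)K$ by $\psi^{I,J,K}$, and a transposition $(IJ)\to(JI)$ by $\varrho^{I,J}$. By Mac Lane's coherence theorem~\cite{ML}, all closed paths of moves are generated by pentagons, hexagons, double transpositions, and squares of commuting moves. Around each of these the labels add up to zero. For the first three types this is assumed, and opposite sides of a square carry equal labels. So there are $w_T\in\A_4\otimes\kk$ of weight $i$ such that every move from $T$ to $T'$ has label $w_{T'}-w_T$.

Put $\nabla t_{ab}=-[w_T,t_{ab}]$, where $T$ contains $(ab)$ or $(ba)$. Two such $T$ are joined by moves that keep $a$ and $b$ together, and the labels of these moves commute with $t_{ab}$. So $\nabla$ is a well defined linear map on the elements of weight 1. We claim that
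\begin{equation}\label{nab}
\nabla t_{IJ}=-[w_T,t_{IJ}]\quad\text{whenever $T$ contains $(IJ)$.}
\end{equation}
We use induction on the size of the bracket. Transposing its two halves does not change the claim, so we may consider a bracket $((IJ)K)$. Let $T_1$ and $T_2$ be obtained from $T$ by replacing it with $I(JK)$ and with $J(IK)$. By induction,
$$
(\nabla+\ad w_T)(t_{JK}+t_{IK})=[w_T-w_{T_1},t_{JK}]+[w_T-w_{T_2},t_{IK}].
$$
Here $w_T-w_{T_1}=\psi^{I,J,K}$ and $w_T-w_{T_2}=\psi^{J,I,K}+\varrho^{J,I}$. The sum vanishes by~\eqref{spec}, which proves~\eqref{nab}.

Each relation~\eqref{rel} is the commutator of two elements $t_{IJ}$ that belong to one bracketing $T$. On both of them $\nabla$ agrees with the inner derivation $-\ad w_T$. So $\nabla$ extends to a derivation of $\A_4\otimes\kk$. Take $E_T=\nabla+w_T$. \nbox

\begin{lemma}\label{lgen}
Let $d$ be odd. Then $C$ and $\tau=P-Q$ are solutions over $\Z$. The solution $\tau$ is stable over $\Z$, and $C$ is stable over $\Z_2$. \nbox
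\end{lemma}

\pf{Proof} By~\eqref{t3}, $C_{abc}=C^{a,b,c}$ is symmetric in its indices, and $\tau=[t_{13},C]$. Clearly $C^{12,3,4}=C_{134}+C_{234}$, and by symmetry the same holds for the other two arguments. This gives \eqref{pent} for $C$. For $\tau$ the left-hand side of~\eqref{pent} becomes
$$
-[t_{14},C_{234}]-[t_{24},C_{134}]-[t_{13},C_{124}]-[t_{14},C_{123}].
$$
The Jacobi identities for $t_{14},t_{24},t_{34}$ and for $t_{12},t_{13},t_{14}$ turn it into $[t_{34},C_{124}]+[t_{12},C_{134}]$. This vanishes by the Jacobi identity for $t_{12},t_{14},t_{34}$.

Now apply Lemma~\ref{lstab}. For $\tau$ take $\varrho=0$. The left-hand side of~\eqref{hex} is $[t_{13}-x+y,C]=0$. That of~\eqref{spec} is
$$
[t_{23},[t_{13},C]]+[t_{13},[t_{23},C]]=[C,C]=0.
$$
For $C$ over $\Z_2$ take $\varrho=t_{12}^2$. Both sides of~\eqref{hex} equal $C$, and the left-hand side of~\eqref{spec} is $Q+(P+Q)+P=0$. \nbox

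\medskip
To see that the operations give non-zero solutions we use a representation taken from~\cite{W}. Let $d$ be odd. Let $\kk\langle x,y\rangle$ act on $\kk\langle B,C\rangle$ as follows: $\theta(y)$ is multiplication by $B$, and $\theta(x)$ is the derivation $B\mapsto C$, $C\mapsto0$. Then $\theta(A)=0$, $\theta(C)=C$ and $\theta(\tau)=-Q$.

The derivation $\theta(x)$ kills $C$ and $Q$. So if $\theta(\psi)\in\kk\langle C,Q\rangle$, then $\theta(\delta_\psi x)=0$, and hence $\theta\circ\delta_\psi=0$. For such $\psi$ and $\chi$ we get
\begin{equation}\label{theta}
\theta\{\psi,\chi\}=[\theta\psi,\theta\chi],\qquad\theta(\psi^{\{n\}})=(\theta\psi)^n.
\end{equation}

\part{Second diagonal of the Vassiliev spectral sequence}\label{P3}
We first find all solutions modulo 2. Sections~\ref{s7} and~\ref{s8} then treat odd and even $d$, and Section~\ref{s9} gives two applications.

\section{Second diagonal modulo 2}\label{s6}
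Recall the primitive elements of a free algebra on even generators. Choose a homogeneous basis $\{\ell\}$ of the free Lie algebra. By the Poincar\'e--Birkhoff--Witt theorem, the primitive elements over $\kk$ are the sums of terms
\begin{equation}\label{prim}
\mu\,\ell^{\,n},\qquad\text{where $\mu\in\kk$ and }\mu\tbinom nk=0\text{ for }0<k<n.
\end{equation}
For $n\ge2$ the greatest common divisor of these binomial coefficients is $p$ if $n$ is a power of a prime $p$, and 1 otherwise. So over $\Z_p$ the primitive elements have the basis $\ell^{p^k}$, $k\ge0$. In particular those of $\Z_2\langle C,Q\rangle$ have dimension $r_i$ in weight $i$.

\begin{theorem}\label{t2}
For either parity of $d$, the map $\theta$ is an isomorphism of $\Sol_i(\Z_2)$ onto the space of primitive elements of weight $i$ in $\Z_2\langle C,Q\rangle$. In particular $\dim\Sol_i(\Z_2)=r_i$. \nbox
\end{theorem}

\pf{Proof} We have $\Sol_1=0$, and $\Sol_2$ is spanned by $C$. For $i\ge3$ filter $\Sol_i(\Z_2)$ by the lowest $B$-degree. By Proposition~\ref{pup} the leading terms embed the associated graded space in the space of primitive elements. So $\dim\Sol_i(\Z_2)\le r_i$.

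Now take the iterated Ihara brackets of $C$ and $\tau$, and their iterated squares. They are solutions by Proposition~\ref{pops} and Lemma~\ref{lgen}. By~\eqref{theta} their images under $\theta$ span all primitive elements. \nbox

\section{Case of odd $d$. Proof of Theorem~\ref{todd}}\label{s7}
The group $V_i$ is finitely generated. By Theorem~\ref{tcomp} it is enough to count the solutions over the rings $\Z_N$. We have $\Sol_1(\kk)=0$ and $\Sol_2(\kk)=\kk\,C$, which settles $i\le2$.

Let $i\ge3$. By Proposition~\ref{pup} a leading term is either killed by 2, or has the form $\mu Q^m$ with $i=3m$. Since $Q$ is odd,
$$
\Delta Q^m=\sum_k\binom mk_{-1}Q^k\otimes Q^{m-k},
$$
where the coefficients are the Gaussian binomial coefficients at $-1$. By \cite[Lemma~10.4]{T1}, the greatest common divisor of those with $0<k<m$ is 0 for $m=1,2$. It is $p$ for $m=2p^k$ with $p$ prime and $k\ge1$, and it is 1 otherwise. The element $\mu Q^m$ is primitive exactly when this number kills $\mu$.

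Let $i=3$ or $6$. The only possible leading terms are $\mu Q$, respectively $\mu Q^2$. Indeed, a leading term $\mu C^3$ would satisfy $2\mu=3\mu=0$. Hence $\Hom(V_i,\Z_N)$ has at most $N$ elements for every $N$. On the other hand $\tau$ and $\tau^{\{2\}}$ are solutions over $\Z$, and they are non-zero by~\eqref{theta}. So $V_i\simeq\Z$.

Let $i\ne2,3,6$. Over $\Z_{2^a}$ every leading term is now killed by 2, so it is $2^{a-1}$ times a primitive element modulo 2. Hence there are at most $2^{r_i}$ solutions, for every $a\ge1$. For $a=1$ there are exactly $2^{r_i}$, by Theorem~\ref{t2}. Therefore $V_i$ is finite and its 2-primary part is $\Z_2^{r_i}$.

Finally let $p$ be an odd prime. Over $\Z_{p^a}$ there are no non-zero leading terms unless $i=6p^k$, and in that case there are at most $p$ solutions. Reduce the even stable solution $\tau^{\{2\}}$ modulo $p$ and apply the operation $\psi\mapsto\psi^{\{p\}}$ to it $k$ times. We get a solution of weight $6p^k$. Its image under $\theta$ is $Q^{2p^k}\ne0$. So the $p$-primary part of $V_i$ is $\Z_p$ for $i=6p^k$, and is zero otherwise. \nbox

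\section{Case of even $d$. Proof of Theorem~\ref{teven}}\label{s8}
We use the following facts about $\grt$. Its elements are rational Lie polynomials, and they satisfy \eqref{pent}, \eqref{hex} and \eqref{spec} with $\varrho=0$ \cite[\S5]{D}. Under the Ihara bracket, $\grt$ contains a free Lie algebra with one generator in each weight $3,5,7,\dots$~\cite{B}. That free Lie algebra has dimension $l_i$ in weight $i\ge3$, because
$$
1-s^2-s^3=(1-s^2)(1-s^3-s^5-\dots).
$$
In weight 2 there is the solution $[x,y]$. So $V_i$ has rank at least $l_i$.

\subsection{Rank and 2-torsion}
Let $V_i$ have $n_0$ summands $\Z$, $n_1$ summands $\Z_2$, and $n_2$ summands $\Z_{2^k}$ with $k\ge2$. By Theorem~\ref{t2}, $n_0+n_1+n_2=r_i$. The image of $\Sol_i(\Z_4)\to\Sol_i(\Z_2)$ has dimension $n_0+n_2$. By~\eqref{prim} it consists of Lie polynomials in $x,y$.

The injective map $\theta$ takes this image to primitive elements of $\Z_2\langle C,Q\rangle$ that are Lie polynomials in $B,C$. Such elements are Lie polynomials in $C,Q$. To see this, extend a basis of the free Lie algebra on $C,Q$ to a basis of the one on $B,C$, and use the linear independence of the elements $\ell^{2^k}$. Hence $n_0+n_2\le l_i$. Since $n_0\ge l_i$, we conclude that $n_0=l_i$, $n_2=0$ and $n_1=r_i-l_i$.

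\subsection{Odd torsion}
Let $p$ be an odd prime, and let $L\subset\Z_p\langle x,y\rangle$ be the free Lie algebra. Let $L_k$ be the span of the elements $\ell^{p^j}$ with $\ell\in L$, $j\le k$, and put $L_{-1}=0$. The map $\ell\mapsto\ell^{p^k}$ is an isomorphism $L\to L_k/L_{k-1}$.

Any derivation $\delta$ satisfies $\delta(\ell^{p^k})=(\ad\ell)^{p^k-1}\delta\ell$. It follows that brackets of primitive elements lie in $L$, and that $\delta_\chi\chi\in L$ for a primitive $\chi$. By~\eqref{jac}, $\chi^{\{p\}}\equiv\chi^p$ modulo $L$. So the $k$-th iterate of this operation takes $\psi\in L$ to an element congruent to $\psi^{p^k}$ modulo $L_{k-1}$.

Take a basis of the lattice $\grt\cap\Z\langle x,y\rangle$ in each weight $i/p^k\ge3$, $k\ge0$. Its elements are stable by Lemma~\ref{lstab}, and their reductions are linearly independent in $L$. Apply the $p$-th power operation $k$ times to them. The resulting solutions have weight $i$, and by the preceding paragraph they are linearly independent. Since $\dim\Sol_i(\Z_p)=l_i+\dim(O_i\otimes\Z_p)$, this proves~\eqref{low}.

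It remains to treat $i=p-1$, $p\ge5$. By~\cite{APS} there is a rational Drinfeld associator $\Phi=1+\sum\Phi_n$, with parameter 1, such that only primes not exceeding $n+1$ divide the denominators of $\Phi_n$. So $\Phi_n$ is $p$-integral for $n<i$. Choose $a\ge1$ such that $p^a\Phi_i$ is $p$-integral. The series $\Phi$ is group-like, satisfies the multiplicative pentagon equation, and $\Phi(x,0)=\Phi(0,y)=1$. In weight $i$ these conditions show that $p^a\Phi_i$ is a solution over $\Z_{p^a}$. If $V_i$ had no $p$-torsion, it would be the reduction of a solution over $\Z$.

By the computation of the rank, a rational solution of even weight $i\ge4$ is a combination of Ihara brackets. So it does not contain the word $x^{i-1}y$. Associators form a torsor under $\exp\grt$~\cite{D}, and this action adds the parts linear in $y$. Hence $x^{i-1}y$ has the same coefficient in $\Phi$ as in the Knizhnik--Zamolodchikov associator. This coefficient is $\pm B_i/(2\cdot i!)$, where $B_i$ is the Bernoulli number. By von Staudt's theorem it is not $p$-integral. So the word does occur in $p^a\Phi_i$ modulo $p^a$, and $V_i$ must have $p$-torsion. \nbox

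\section{Knot spaces and the complex $CTD$}\label{s9}

\begin{corollary}\label{cemb}
If $i\ge2$ and $d\ge i+2$, then $H^{i(d-2)-2}(Emb_d,\Z)\simeq V_i$. \nbox
\end{corollary}

\pf{Proof} Put $n=i(d-2)-2$. The groups of complexity greater than $i$ have degrees at least $(i+1)(d-3)\ge n+1$. By~\eqref{van} those of complexity less than $i$ have degrees at most $n-2$. The differentials lower the complexity and raise the degree by one. So $V_i$ is the only group of degree $n$, and no differential enters or leaves it. \nbox

\medskip
For instance, $H^{18d-38}(Emb_d,\Z)\simeq\Z_2^9\oplus\Z_3$ for all odd $d\ge21$.

The complex $CTD$ of diagrams without asterisks is dual to the normalized Hochschild complex of the Poisson operad for odd $d$, and of the Gerstenhaber operad for even $d$. Its upper diagonal is computed in \cite[Theorem~10.2]{T1}. Let $Br(i)$ be the braid group and $\pm\Z$ its sign representation.

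\begin{corollary}\label{cctd}
For $i\ge2$,
\begin{align*}
H_{i,i+2}(CTD^{odd})&\simeq V_i^{odd}\oplus H^{i-2}(Br(i),\Z),\\
H_{i,i+2}(CTD^{even})&\simeq V_i^{even}\oplus H^{i-2}(Br(i),\pm\Z).\quad\Box
\end{align*}
\end{corollary}

\pf{Proof} The complex $CTD$ is quasi-isomorphic to ${\mathcal Z}\otimes CT_0D$, where $H_{i,j}({\mathcal Z})$ is the group $H^{2i-j}$ of $Br(i)$ with the indicated coefficients. This is stated in \cite[Section~14]{T1} and proved in~\cite{T2}. In positive complexity the homology of the first factor has $j-i\ge1$, and that of the second has $j-i\ge2$. So the K\"unneth formula has no mixed terms with $j-i=2$. \nbox

\appendix
\part*{Appendix}
\section{The groups for small complexities}
The table lists the values given by Theorems~\ref{todd} and~\ref{teven}.
$$
\begin{array}{c|ccccccccccc}
i&2&3&4&5&6&7&8&9&10&11&12\\ \hline
l_i&1&1&0&1&0&1&1&1&1&2&2\\
r_i&1&1&1&1&1&1&2&1&2&2&3\\
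V_i^{odd}&\Z&\Z&\Z_2&\Z_2&\Z&\Z_2&\Z_2^2&\Z_2&\Z_2^2&\Z_2^2&\Z_2^3\\
V_i^{even}/O_i&\Z&\Z&\Z_2&\Z&\Z_2&\Z&\Z{\oplus}\Z_2&\Z&\Z{\oplus}\Z_2&\Z^2&\Z^2{\oplus}\Z_2
\end{array}
$$
They agree with the computer calculations of \cite[Appendix~B]{T1}, which give the groups for $i\le5$ and the rank modulo 2 for $i=6$. The group $V_4^{even}=\Z_{10}$ found there is the first instance of the last assertion of Theorem~\ref{teven}.

\end{document}
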